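# Short proofs of tightness for the maximum of the planar discrete Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolthausen, Deuschel and Zeitouni proved that the centered maximum of the two-dimensional discrete Gaussian free field is tight along a deterministic subsequence. We prove this in half a page, starting from the definition of the field and with explicit constants. We then remove the subsequence by a short new argument based on log-concavity. It uses no ballot estimate, no second moment calculation and no asymptotics for the expected maximum.

## 1. Results

Let $V_N=[0,N]^2\cap\mathbb Z^2$ and $V_N^o=(0,N)^2\cap\mathbb Z^2$. Let $(w_t)$ be simple random walk and $\tau$ its exit time from $V_N^o$. The Gaussian free field $X^N$ is the centered Gaussian field on $V_N$ with covariance
$$G_N(x,y)=E^x\sum_{0\le t<\tau}\mathbf 1_{\{w_t=y\}}.$$
It vanishes on the boundary. Put
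$$X_N^*=\max_{V_N}X^N,\qquad m_N=EX_N^*,\qquad Y_N=X_N^*-m_N .$$

**Theorem 1.** *For every $n\ge1$,*
$$\frac1n\sum_{k=0}^{n-1}E|Y_{2^k}|\le 10 .$$
*Hence, for each $\varepsilon\in(0,1)$, the deterministic set $\{k: E|Y_{2^k}|\le 10/\varepsilon\}$ has lower density at least $1-\varepsilon$, and $(Y_{2^k})$ is tight along it.*

This contains the main theorem of [4] and the density refinement in [4, Remark 1].

**Theorem 2.** *We have $\sup_N E|Y_N|<\infty$. In particular, the whole sequence $(Y_N)$ is tight.*

### Previous work

Tightness along a subsequence is due to Bolthausen, Deuschel and Zeitouni [4]. Their proof, in a form suggested by Peres, applies the two-copy argument of Dekking and Host [8] to the Markov decomposition of the field. It then invokes the law of large numbers of Bolthausen, Deuschel and Giacomin [3]. The simplest version I know is in Biskup's notes [2, Lemma 7.1 and Corollary 7.2]. It needs the Gibbs–Markov property and the first-moment bound $m_N=O(\log N)$, which comes from Green function asymptotics.

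Tightness of the whole sequence was conjectured in [4] and proved by Bramson and Zeitouni [6]. Other proofs and extensions are in [1], [2, Lectures 7–8] and [9], and convergence in law is proved in [5]. These proofs locate the maximum to within $O(1)$, including its $\log\log N$ correction, by ballot estimates and a second moment method.

### What is new

Both tightness statements are known. The contribution is in the proofs.

* **The proof of Theorem 1 quotes no result about the free field or about random walk.** One orthogonal projection replaces the Markov decomposition. One eigenvalue sum replaces the law of large numbers and the Green function asymptotics. The two-copy idea of [4, 8] is kept, so this is a streamlining of the known mechanism. The Hilbert space viewpoint is standard [12].
* **The proof of Theorem 2 uses a mechanism that is, to my knowledge, new.** Log-concavity shows that multiplying the number of blocks of side about $\sqrt N$ by a constant raises the expected maximum by only $O(1)$ (Lemma 4). This replaces the whole computation of $m_N$. The proof is longer than that of Theorem 1, but much shorter than the known proofs for the whole sequence.

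Section 2 is complete on its own.

## 2. Proof of Theorem 1

**Lemma 3.** *If $S\subset V_{N'}$ is a translate of $V_{2N}$, then*
$$E\max_S X^{N'}\ \ge\ m_N+\tfrac12E|Y_N| . \tag{1}$$

*Proof.* On $V_N^o$ we have $G_N=(I-P)^{-1}$, where $P$ is the transition matrix of the killed walk. So $X^N$ is the standard Gaussian vector in the space of functions vanishing outside $V_N^o$, with squared norm
$$\langle f,(I-P)f\rangle=\tfrac14\sum_{\text{edges }xy}(f(x)-f(y))^2 .$$

The lower left and upper right quarters of $S$ are translates of $V_N$, and no edge joins their interiors. The functions supported in these two interiors therefore form orthogonal subspaces. The projections $X',X''$ of $X^{N'}$ onto them are independent translated copies of $X^N$. Call their maxima $M',M''$.

The remainder $X^{N'}-X'-X''$ is centered and independent of $(X',X'')$. Applying Jensen's inequality first to the remainder and then to $M''$ gives
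$$E\max_S X^{N'}\ \ge\ E\max(M',M'')\ \ge\ E\max(M',m_N)=m_N+\tfrac12E|Y_N|. \qquad\square$$

If $\xi_1,\dots,\xi_J$ are centered Gaussian variables with variances at most $\sigma^2$, Jensen's inequality also gives
$$E\max_j\xi_j\le\log\sum_jEe^{\xi_j}\le\log J+\sigma^2/2. \tag{2}$$

Let $N=2^n$. The functions $\frac2N\sin\frac{\pi jx_1}{N}\sin\frac{\pi kx_2}{N}$, for $1\le j,k<N$, form an orthonormal eigenbasis of $I-P$ for the usual inner product. Their eigenvalues are $\sin^2\frac{\pi j}{2N}+\sin^2\frac{\pi k}{2N}\ge (j^2+k^2)/N^2$. Hence
$$G_N(x,x)\le\sum_{j,k=1}^{N-1}\frac4{j^2+k^2}\le\sum_{j=1}^{N-1}\frac{2\pi}j\le2\pi n .$$
Counting the boundary value $0$ once, $X_N^*$ is a maximum of at most $4^n$ variables. So (2) gives $m_{2^n}\le(\log4+\pi)n\le5n$.

Finally, apply (1) with $S=V_{N'}=V_{2^{k+1}}$ and sum over $k$. Since $m_1=0$,
$$\sum_{k=0}^{n-1}E|Y_{2^k}|\le2\sum_{k=0}^{n-1}(m_{2^{k+1}}-m_{2^k})=2m_{2^n}\le10n .$$
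The density and tightness statements follow from Markov's inequality. $\square$

## 3. Proof of Theorem 2

Let $Q_N=[N/4,3N/4]^2\cap\mathbb Z^2$. Since $Q_{4N}$ is a translate of $V_{2N}$, Lemma 3 reduces Theorem 2 to showing, for all large $N$, that
$$E\max_{Q_{4N}}X^{4N}\le m_N+C. \tag{3}$$
We compare both sides with a symmetric two-level field.

Write $|\cdot|$ for the sup norm and put $g=2/\pi$. All constants, including those in $O(1)$, are absolute. We use three classical facts.

**Sudakov–Fernique** (see [6, Lemma 2.1]). If $\xi,\eta$ are centered Gaussian vectors with $E(\xi_a-\xi_b)^2\le E(\eta_a-\eta_b)^2$ for all $a,b$, then $E\max\xi\le E\max\eta$.

**Prékopa** [11, Theorem 6]. Marginals of log-concave functions are log-concave. In particular, if $\xi$ is a Gaussian vector in $\mathbb R^d$ and $\mathcal C\subset\mathbb R^{d+1}$ is a convex Borel set, then $s\mapsto P((\xi,s)\in\mathcal C)$ is log-concave.

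**Potential kernel** [10, Theorem 4.4.4 and Proposition 4.6.2]. We have $G_N(x,y)=E^xa(w_\tau-y)-a(x-y)$, where $a(0)=0$ and $a(x)=g\log|x|+O(1)$ for $x\ne0$.

For $y\in Q_N$ we have $N/4\le|w_\tau-y|\le N$. The last fact therefore gives
$$E(X^N_x-X^N_y)^2=2g\log|x-y|+O(1)\qquad\text{for distinct }x,y\in Q_N. \tag{4}$$

### 3.1 A two-level field

Let $\ell\ge2$, and let $\mathbb T=(\mathbb Z/\ell\mathbb Z)^2$ carry the periodic sup distance $\|\cdot\|$. Put
$$c(x)=\tfrac12\Big(\cos\frac{2\pi x_1}\ell+\cos\frac{2\pi x_2}\ell\Big).$$
Let $T$ be the stationary centered Gaussian field on $\mathbb T$ with
$$E\,T(x)T(y)=-\frac g2\log\big(1-(1-\ell^{-2})\,c(x-y)\big).$$
This is a covariance, because it is a power series with positive coefficients in the positive semidefinite kernel $c(x-y)$. We have $\operatorname{Var}T(x)=g\log\ell$.

The quantity $1-c(x)=\sin^2\frac{\pi x_1}\ell+\sin^2\frac{\pi x_2}\ell$ is comparable to $\|x\|^2/\ell^2$. Hence
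$$E(T(x)-T(0))^2=g\log\big(1+(\ell^2-1)(1-c(x))\big)=2g\log(1+\|x\|)+O(1).$$
This is positive for $x\neq 0$, so $T$ almost surely has a unique maximizer.

Let $\mathcal I$ be a finite set containing an element $0$. Take copies $T^{i,q}$ of $T$, for $i\in\mathcal I$ and $q\in\mathbb T$, independent of each other and of $T$. Define
$$W(i,q,r)=T(q)+T^{i,q}(r),\qquad Z_i=\max_{q,r\in\mathbb T}W(i,q,r).$$
By (2),
$$EZ_0\le(4+g)\log\ell\le5\log\ell. \tag{5}$$

Call $(i,q)$ the *block* of the index $\alpha=(i,q,r)$. For distinct indices $\alpha,\alpha'$, uniformly in $\ell$ and $\mathcal I$,
$$E(W(\alpha)-W(\alpha'))^2=2g\log D+O(1),\qquad
D=\begin{cases}\|r-r'\|&\text{in the same block,}\\ \ell\,(1+\|q-q'\|)&\text{in different blocks.}\end{cases} \tag{6}$$
In different blocks the left side is at least $2\operatorname{Var}T(0)=2g\log\ell$.

### 3.2 Extra blocks gain only a constant

**Lemma 4.** $E\max_{i\in\mathcal I}Z_i\le EZ_0+20|\mathcal I|$.

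*Proof.* Let $M_{i,q}=\max_rW(i,q,r)$. For $s\in\mathbb R$ put
$$f(s)=\sum_{q\in\mathbb T}P\Big(M_{0,q}>s+\max_{p\ne q}M_{0,p}\Big).$$
Replacing $M_{0,q}$ by $M_{i,q}$ does not change the $q$-th probability. A union bound therefore gives
$$P(Z_i-Z_0>s)\le f(s).$$
We record three properties of $f$.

*First, $f$ is log-concave.* By stationarity of $T$, all $\ell^2$ terms of the sum are equal. By stationarity of $T^{0,0}$, all $\ell^2$ positions of its maximizer contribute equally to the term $q=0$. So
$$f(s)=\ell^4\,P\Big(W(0,0,0)\ge W(0,0,r)\ \text{ and }\ W(0,0,0)>s+W(0,p,r)\ \text{ for all } r \text{ and all } p\ne0\Big).$$
These constraints are linear in $(W,s)$, so Prékopa's theorem applies.

*Second, $f(0)\le1$.* At $s=0$ the events in the sum are disjoint.

*Third, $f(-R)\ge\ell$ for $R=20\log\ell$.* The difference between the maximum and the minimum of $W(0,\cdot,\cdot)$ has mean $2EZ_0\le R/2$, by (5). So it is less than $R$ with probability at least $1/2$. In that case all $\ell^2$ events in the sum occur. Thus $f(-R)\ge\ell^2/2\ge\ell$.

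For $s>0$, log-concavity at the points $-R<0<s$ now gives
$$f(s)^R\,\ell^{\,s}\le f(s)^Rf(-R)^s\le f(0)^{R+s}\le1 .$$
Hence $f(s)\le e^{-s/20}$, and so $E(Z_i-Z_0)^+\le20$. To finish, use $\max_iZ_i\le Z_0+\sum_i(Z_i-Z_0)^+$. $\square$

### 3.3 Two comparisons

Let $A$ bound the error terms in (4) and (6). Fix an integer $K\ge1$ with $g\log K\ge A$. Write $d_X^2$ for the left side of (4) at two distinct points $x,x'$, and $d_W^2$ for the left side of (6). Then, for $t\ge1$,
$$|x-x'|\ge KD\ \Longrightarrow\ d_X^2\ge d_W^2, \tag{7}$$
$$|x-x'|\le tD/K\ \Longrightarrow\ d_X^2\le d_W^2+2g\log t. \tag{8}$$

Let $N\ge24K^3$, and let $\ell=2Kb$ be the largest multiple of $2K$ with $6K\ell^2\le N$. Then $b\ge1$ and $N\le24K\ell^2$. Put $L=192K^2$ and $\mathcal I=\{0,\dots,L-1\}^2$.

**The field $W(0,\cdot,\cdot)$ fits inside $X^N$.** Represent $q,r\in\mathbb T$ by points of $\{0,\dots,\ell-1\}^2$, and send $(0,q,r)$ to
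$$x=(\lceil N/4\rceil,\lceil N/4\rceil)+K(3\ell q+r).$$
The coordinates of $K(3\ell q+r)$ are at most $3K\ell^2-1\le N/2-1$, so $x\in Q_N$. Consider two distinct indices.

* In the same block, $|x-x'|=K|r-r'|\ge KD$.
* In different blocks, $|x-x'|\ge K\ell(3|q-q'|-1)\ge K\ell(1+|q-q'|)\ge KD$.

By (7) and Sudakov–Fernique,
$$EZ_0\le m_N. \tag{9}$$

**The field $X^{4N}$ on $Q_{4N}$ fits inside a multiple of $W$.** By division with remainder, each $x\in Q_{4N}$ can be written uniquely as
$$x=(N,N)+b(Lq+i)+r,\qquad q\in\mathbb Z_{\ge0}^2,\quad i\in\mathcal I,\quad r\in\{0,\dots,b-1\}^2 .$$
Send $x$ to $(i,q,Kr)$. The coordinates of $q$ are at most $2N/(bL)\le\ell/2$, and those of $Kr$ are less than $\ell/2$. So the map is injective, and the periodic distances in (6) equal the ordinary ones. Put
$$\lambda=1+\frac{\log L}{\log\ell},$$
and consider two distinct points.

* In the same block, $|x-x'|=D/K$. By (8), $d_X^2\le d_W^2$.
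* In different blocks, $|x-x'|\le bL(1+|q-q'|)\le LD/K$. By (8) and $d_W^2\ge2g\log\ell$, we get $d_X^2\le d_W^2+2g\log L\le\lambda d_W^2$.

In both cases $d_X^2\le\lambda^2d_W^2$. Sudakov–Fernique, Lemma 4 and (5) now give
$$E\max_{Q_{4N}}X^{4N}\le\lambda\,E\max_{i}Z_i\le\Big(1+\frac{\log L}{\log\ell}\Big)\big(EZ_0+20L^2\big)\le EZ_0+C .$$
Together with (9), this proves (3). So $E|Y_N|\le2C$ for $N\ge24K^3$. For each of the finitely many smaller $N$, $E|Y_N|$ is finite. Theorem 2 follows. $\square$

**Sources of the ideas in Section 3.** Comparison with a stationary field on a torus goes back to [6]. Dilating the index set to absorb bounded covariance errors, and multiplying the field by $1+O(1/\log N)$, both appear in [9]. A chord argument like the one in Lemma 4 is used in [7], with Ehrhard's inequality, to bound moderate deviations of Gaussian maxima.
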